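# Exact Lyapunov Modes for Hard-Disk Steady States with a Heat Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Lyapunov modes of the Taniguchi–Morriss heat model for a family of periodic steady states that carry a heat flux. For any coupling to the walls, the long-wavelength exponents converge to the zeros of an explicit function. Transverse modes form paired 1-point steps, while longitudinal and momentum-proportional modes form oscillating 2-point steps. To first order in the coupling, each 2-point step violates conjugate pairing by exactly the exponent of the lost energy mode. Its oscillation becomes faster in the positive branch and slower in the negative branch. At weak coupling and low density, we prove that the modes persist in chaotic steady states of positive entropy.

## 1. Introduction

An infinitesimal perturbation of a chaotic trajectory grows or decays at one of finitely many rates, the Lyapunov exponents. In many-particle systems the exponents nearest to zero are arranged in steps, and their Lyapunov vectors are long waves, known as Lyapunov modes [1–3]. For hard disks in a narrow channel, the 1-point steps carry stationary transverse (T) modes. The 2-point steps carry modes that oscillate between a longitudinal and a momentum-proportional form (LP modes). At equilibrium the modes have been studied by random matrices [4] and by kinetic theory [5,6]. The spectrum of a periodic orbit of many disks was calculated exactly in Ref. [7], but its steps differ from those seen in simulations.

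Taniguchi and Morriss [8] discovered numerically that the modes survive when thermal walls drive a heat flux through the channel. Truant and Morriss [9] sharpened these observations and extended them to covariant vectors. The resulting picture is as follows.

- (a) One of the four zero exponents becomes negative.
- (b) The T exponents remain in conjugate pairs.
- (c) Each LP exponent is shifted by half of the new negative exponent, whatever its mode number.
- (d) The LP modes of the two branches have different periods, and their nodal lines are curved.

These statements rest on simulations. We know of no derivation of them from the collision rules, for any steady state of the model.

In this paper we give such a derivation, with the dynamics of Ref. [8] unchanged. Following the periodic-orbit idea of Ref. [7], we construct heat-conducting states whose tangent dynamics can be solved. We find their long-wavelength spectrum at arbitrary coupling, density and wall temperatures. At weak coupling we prove (a)–(d), with explicit coefficients, and show that there are no other small exponents. We then carry the modes over to chaotic steady states. All these states are specially constructed. We do not prove the same results for the natural measure sampled by simulations.

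## 2. Quasi-One-Dimensional Heat Model

### 2.1 Head-on steady states

Consider $N$ disks of unit mass and diameter $\sigma$ in a channel of length $N(\sigma+\ell)$. The channel is periodic in $y$, with width $\sigma<L_y<2\sigma$. A wall collision preserves $v_y$ and changes the normal speed by
$$u\to\eta u+\epsilon v_{L,R},\qquad \eta=1-\epsilon,\qquad v_{L,R}=\sqrt{k_BT_{L,R}},$$
where $0<\epsilon<1$. We subtract $(j-\frac12)\sigma$ from the coordinate $x_j$ of disk $j$, so that the walls are at $0$ and $N\ell$. Put
$$U=v_L+v_R,\quad \alpha=\frac{\epsilon}{2-\epsilon},\quad \varphi=\alpha\frac{v_L-v_R}{U},\quad p=\frac{1-\varphi}2,\quad q=\frac{1+\varphi}2,\quad \tau=\frac{\ell}{pqU}. \tag{1}$$
The left wall turns the speed $pU$ into $qU$, and the right wall turns it back.

Let disk $j$ shuttle between $(j-1)\ell$ and $j\ell$. It moves right with speed $qU$ for a time $p\tau$, and left with speed $pU$ for a time $q\tau$. The collision at $x=j\ell$ and time $(r+pj)\tau$, with $r\in\mathbb Z$, is called event $(j,r)$. The events with $j=0,N$ are wall collisions.

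Give disk $j$ the transverse velocity $w_j=k_jL_y/\tau$, with $k_j$ an integer. Choose the initial $y_j$ so that the events $(j,0)$ are head-on. All the events are then head-on, so neighbors exchange $v_x$ and keep $v_y$. Between events their centers are more than $\sigma$ apart. We thus have an exact orbit of period $\tau$, which we call a *head-on state*. Its heat flux is
$$J=\frac{(q^2-p^2)U^2}{2\tau}=\frac{\alpha k_B(T_L-T_R)}{2\tau}.$$

We take $k_1,k_2,\dots$ to be any bounded sequence with $k_j\ne k_{j+1}$ such that, for $c_j=w_j/U$,
$$\frac1N\sum_{j\le N}c_j\to0,\qquad \frac1N\sum_{j\le N}c_j^2\to\mu>0. \tag{2}$$
An example is $k_j=(-1)^j$, and irregular sequences are allowed. By Eq. (1), $\mu=\mu_0(1-\varphi^2)^2$, where $\mu_0$ does not depend on the walls. Equipartition between $x$ and $y$ corresponds to $\mu_0=1/4$. We also write
$$\beta_j=c_j-c_{j+1},\qquad \kappa=\frac{\sigma}{U\tau}.$$

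### 2.2 Tangent dynamics

We linearize the collisions in the usual way [10], using $\tau$ as the unit of time. Let disks $j$ and $j+1$ arrive with $\delta x_j=a$ and $\delta x_{j+1}=b$. Their relative velocity is $\mathbf W=U(1,\beta_j)$. The collision is delayed by $(b-a)/U$, so the line of centers $\mathbf n$ turns by an angle $\delta\theta$ with
$$\sigma\,\delta\theta=\delta y_{j+1}-\delta y_j+\beta_j(a-b).$$
Varying the momentum transfer $(\mathbf W\cdot\mathbf n)\mathbf n$ gives the following rule. The disks exchange $\delta x$ and $\delta v_x$, and keep $\delta y$ and $\delta v_y$. Disks $j$ and $j+1$ then receive the velocity kicks $-f(\beta_j,1)$ and $+f(\beta_j,1)$, where $f=U\delta\theta$. A wall multiplies $\delta v_x$ by $-\eta$, and multiplies $\delta x$ by the ratio of the outgoing to the incoming $v_x$.

We look for Floquet solutions, which are multiplied by $z$ in each period. The multipliers $z$ are the eigenvalues of the $4N\times4N$ monodromy matrix $\mathsf M$, and the Lyapunov exponents are $\tau^{-1}\ln|z|$. We use these variables:

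- $a_j$ and $b_j$ are the values of $\delta x$ for the right-moving and left-moving disk at event $(j,0)$, and $d_j=a_j-b_j$.
- $f_j$ is the kick at that event, with $f_0=f_N=0$.
- $y_j^-$ and $y_j^+$ are the values of $\delta y_j$ at events $(j-1,0)$ and $(j,0)$.
- $(A_j,V_j)$ is $\delta\mathbf v_j$ between these two events, and $(B_j,V_j')$ is $\delta\mathbf v_j$ on the next flight.

For $1\le j\le N$, the flights and the transverse kicks give
$$a_j=a_{j-1}+pA_j,\quad zb_{j-1}=b_j+qB_j,\quad y_j^+=y_j^-+pV_j,\quad zy_j^-=y_j^++qV_j', \tag{3}$$
$$V_j-V_j'=f_j,\qquad V_j-z^{-1}V_j'=f_{j-1}. \tag{4}$$
For $1\le j<N$, the remaining collision equations are
$$A_{j+1}=A_j+\beta_jf_j,\quad B_j=z^{-1}B_{j+1}-\beta_jf_j,\quad \kappa f_j=y_{j+1}^--y_j^++\beta_jd_j. \tag{5}$$
The walls give
$$pa_0+qb_0=pa_N+qb_N=0,\qquad A_1+\eta z^{-1}B_1=B_N+\eta A_N=0. \tag{6}$$

## 3. Stepwise Structure of Lyapunov Spectra

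### 3.1 The long-wavelength spectrum

Let $\nu_1,\dots,\nu_4$ be the roots of
$$(\nu^2-1)^2+4\mu(\nu^2+2\varphi\nu+1)=0, \tag{7}$$
and put
$$P=(\nu+\varphi)(1+\varphi\nu),\qquad P_L=(\nu^2-1)(\nu-\alpha),\qquad P_R=(\nu^2-1)(\nu+\alpha).$$
Define $\gamma=\sqrt{pq+\kappa+\mu}$ and
$$D(s)=\frac{\det\big[\,P(\nu_i),\ P_L(\nu_i),\ P(\nu_i)e^{s\nu_i/2},\ P_R(\nu_i)e^{s\nu_i/2}\,\big]_{i=1}^4}{\prod_{i<k}(\nu_k-\nu_i)}. \tag{8}$$
The function $D$ is analytic in $s,\alpha,\varphi,\mu$, also where roots coincide. It has a simple zero at $s=0$, because $P,\ \nu P,\ P_L,\ P_R$ are linearly independent polynomials of degree at most three.

**Theorem 1.** *Write the multipliers as $z=e^{s/N}$. As $N\to\infty$, the values of $s$ in bounded regions converge, with multiplicity, to the zeros of*
$$s\,\sin(\gamma s)\,D(s).$$
*The corresponding Lyapunov exponents are $\mathrm{Re}\,s/(N\tau)$.*

*Proof.* Put $h=z-1$. By Eq. (5), the two expressions in each of the following lines agree:
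$$\begin{aligned}
Y_j&=y_{j+1}^--c_{j+1}d_j=y_j^+-c_jd_j+\kappa f_j,\\
h\mathcal A_j&=A_{j+1}+c_{j+1}f_j=A_j+c_jf_j,\\
h\mathcal B_j&=z^{-1}B_{j+1}+c_{j+1}f_j=B_j+c_jf_j.
\end{aligned}$$
At $j=0$ or $j=N$ we use the expression that is defined. With $h\mathcal F_j=f_j$, Eqs. (3) and (4) become the exact recursion
$$\begin{aligned}
V_j&=h\,\frac{Y_{j-1}+c_jd_{j-1}+qz\mathcal F_{j-1}}{p+qz}, & \mathcal F_j&=z\mathcal F_{j-1}-V_j,\\
a_j&=a_{j-1}+hp(\mathcal A_{j-1}-c_j\mathcal F_{j-1}), & \mathcal A_j&=\mathcal A_{j-1}+c_j(\mathcal F_j-\mathcal F_{j-1}),\\
b_j&=zb_{j-1}-zhq(\mathcal B_{j-1}-c_j\mathcal F_{j-1}), & \mathcal B_j&=z\mathcal B_{j-1}-c_jV_j,\\
Y_j&=Y_{j-1}+pV_j-c_j(d_j-d_{j-1})+\kappa h\mathcal F_j
\end{aligned}$$
for $\mathbf X_j=(a,b,\mathcal A,\mathcal B,Y,\mathcal F)_j$. The boundary conditions are
$$pa+qb=\mathcal F=0\ \text{ at both ends},\qquad \mathcal A+\eta\mathcal B=0\ \text{ (left)},\qquad \mathcal B+\eta\mathcal A=0\ \text{ (right)}. \tag{9}$$
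Start from the three free parameters $a_0,Y_0,\mathcal B_0$. Let $\Delta_N(s)$ be the determinant of the three conditions at the right end.

We first account for multiplicities. Eliminating the unknowns of Eqs. (3)–(6) in the order of time leaves $\det(I-z^{-1}\mathsf M)$. Eliminating them in the order of $j$ leaves $h\Delta_N$, since two final conditions and one initial parameter were rescaled by $h$. The pivots in both eliminations are nonzero near $z=1$. Hence these two functions have the same zeros there, with the same multiplicities.

The recursion has the form $\mathbf X_j=[I+hG(c_j)+O(h^2)]\mathbf X_{j-1}$, with $G(c)$ a quadratic polynomial in $c$. Let $\bar G$ be obtained by replacing $c$ by $0$ and $c^2$ by $\mu$. By Eq. (2), the matrices $S_j=N^{-1}\sum_{i\le j}[G(c_i)-\bar G]$ tend to zero uniformly for $j\le N$. The vectors $\mathbf Z_j=(I-sS_j)\mathbf X_j$ therefore obey
$$\mathbf Z_j=[I+s\bar G/N+o(1/N)]\,\mathbf Z_{j-1}.$$
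So $\mathbf X_j$ converges, uniformly in $j$ and for bounded $s$, to a solution of $\mathbf X'=s\bar G\mathbf X$ in the variable $\xi=j/N$. This equation reads
$$a'=sp\mathcal A,\qquad \mathcal A'=-s\mu d,\qquad b'=s(b-q\mathcal B),\qquad \mathcal B'=s(\mathcal B-\mu d), \tag{10}$$
$$Y'=s(pY+\gamma^2\mathcal F),\qquad \mathcal F'=s(p\mathcal F-Y). \tag{11}$$
The two groups decouple. The solution of Eq. (11) with $Y(0)=1$ and $\mathcal F(0)=0$ is
$$Y=e^{ps\xi}\cos\gamma s\xi,\qquad \mathcal F=-\gamma^{-1}e^{ps\xi}\sin\gamma s\xi. \tag{12}$$
For each root $\nu$ of Eq. (7), substitution shows that Eq. (10) is solved by
$$(a,b,\mathcal A,\mathcal B)=e^{s(1+\nu)\xi/2}\big(2p(\nu-1)^2,\ -2q(\nu+1)^2,\ (\nu+1)(\nu-1)^2,\ (\nu+1)^2(\nu-1)\big). \tag{13}$$
On the vector in parentheses, the forms $pa+qb$, $\mathcal A+\eta\mathcal B$ and $\mathcal B+\eta\mathcal A$ take the values $-2P$, $(1+\eta)P_L$ and $(1+\eta)P_R$. Its four components are independent polynomials. Thus $\Delta_N(s)$ converges locally uniformly to a nonzero constant times $e^{(1+p)s}\sin(\gamma s)D(s)$. Hurwitz's theorem completes the proof. ∎

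The zeros of $\sin\gamma s$ are real and give 1-point steps. The non-real zeros of $D$ come in complex conjugate pairs and give 2-point steps.

### 3.2 Absence of other small exponents

A multiplier close to the unit circle but far from $1$ would give a small exponent not covered by Theorem 1. At weak coupling this cannot happen.

**Theorem 2.** *There are constants $\epsilon_0>0$ and $C$, independent of $N$, such that for $\epsilon\le\epsilon_0$ every multiplier with $\frac12\le|z|\le2$ satisfies*
$$|z-1|\le C\big(\big|\ln|z|\big|+1/N\big).$$
*The same holds for $\kappa=0$, for every such $z$ at which Eqs. (3)–(6) have a nonzero solution.*

*Proof.* Let $\epsilon\le\frac12$. We may assume that $N|h|$ exceeds a large constant. Below, $C$ is independent of $N$, $z$ and $\epsilon$, and $\|\cdot\|$ is the Euclidean norm over $j$. Put
$$E=\sum_j\big[p(|A_j|^2+|V_j|^2)+q(|B_j|^2+|V_j'|^2)+\kappa|f_j|^2\big].$$
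Multiply the complex conjugate of each equation in (3) by the velocity appearing in it. Sum over $j$ and use Eqs. (4)–(6). This gives
$$E=(|z|^2-1)\,\mathrm{Re}\sum_j\frac{\bar b_{j-1}B_j+\bar y_j^-V_j'}{z}+\Big(\frac p{\eta q}-1\Big)\mathrm{Re}\,\bar a_0A_1+\Big(1-\frac{\eta p}q\Big)\mathrm{Re}\,\bar a_NA_N. \tag{14}$$
This is the familiar balance of the form $\delta\mathbf q\cdot\delta\mathbf p$ for hard disks [11], with two wall terms whose coefficients are $O(\epsilon)$. We now bound the right-hand side by $E$.

From $hy_j^-=pV_j+qV_j'$ and Eq. (4) we get $|h|\,\|y^\pm\|+\|f\|\le C\sqrt E$. The $\beta_j$ are bounded away from zero, so Eq. (5) gives
$$|h|^2\sum_{0<j<N}|d_j|^2\le CE.$$
At the two walls $d=a/q$. Equation (3) also gives
$$ha_{j-1}=pA_j+qB_j+zd_{j-1}-d_j.$$
Multiply this by $\bar a_{j-1}$ and sum by parts, using $z\bar a_j-\bar a_{j-1}=h\bar a_j+p\bar A_j$. The result is
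$$|h|\,\|a\|^2\le C\big(\|a\|\sqrt E+E/|h|+\max_j|a_j|^2\big).$$
Any sequence $g_0,\dots,g_N$ obeys
$$\max_j|g_j|^2\le\|g\|^2/N+2\|g\|\,\|\nabla g\|, \tag{15}$$
where $\nabla g_j=g_j-g_{j-1}$. Here $\nabla a=pA$. Since $N|h|$ is large, the term $\|a\|^2/N$ can be absorbed, and we obtain
$$|h|(\|a\|+\|b\|)\le C\sqrt E,\qquad \max_j|a_j|^2\le CE/|h|.$$
In particular, $E>0$ for a nonzero solution.

Next apply Eq. (15) to $g_j=h\mathcal A_j$. We have $\|g\|\le C\sqrt E$ and
$$\nabla g_j=c_j(f_j-f_{j-1})=-c_jhV_j'/z.$$
The end values of $g$ are $A_1$ and $A_N$, so $|A_1|^2+|A_N|^2\le C|h|E$.

Inserting these bounds in Eq. (14) gives
$$E\le C\big(\big|\ln|z|\big|/|h|+\epsilon\big)E.$$
If $C\epsilon\le\frac12$, then $|h|\le2C\big|\ln|z|\big|$. Positivity of $\kappa$ was not used. ∎

### 3.3 The 2-point steps

From now on we assume $\mu_0<2$. No root of Eq. (7) is real, and the roots sum to zero. They can be purely imaginary only if $\varphi=0$ and $\mu\ge2$. There is therefore one root in each open quadrant. Let $\nu_2=\bar\nu_1$ lie in the first quadrant and $\nu_4=\bar\nu_3$ in the second. Put
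$$\nu_*=\tfrac12(\nu_2-\nu_3),\qquad R_{ik}=P(\nu_i)P_R(\nu_k)-P(\nu_k)P_R(\nu_i),$$
and define $L_{ik}$ in the same way with $P_L$.

**Theorem 3.** *For all but finitely many $\epsilon\in(0,1)$, both branches of the limiting spectrum contain infinitely many 2-point steps. They are given by simple zeros of $D$,*
$$s_n=\frac{2\pi in+\ln\rho_\pm}{\nu_*}+O(e^{-c|n|})\quad(n\to\pm\infty),\qquad \rho_+=\frac{R_{13}L_{24}}{R_{12}L_{34}},\quad \rho_-=\frac{L_{12}R_{34}}{L_{13}R_{24}},$$
*with $c>0$, together with their complex conjugates.*

*Proof.* The eight factors in $\rho_\pm$ are analytic in $\epsilon\in[0,1]$. At $\epsilon=0$ they equal $\nu_i\nu_k(\nu_k^2-\nu_i^2)\neq0$, so they vanish at only finitely many $\epsilon$.

The Laplace expansion of the determinant in Eq. (8) has six terms $\pm R_{ik}L_{i'k'}e^{s(\nu_i+\nu_k)/2}$, where $\{i',k'\}$ is the complementary pair. On the half-line $s=it/\nu_*$, $t>0$, we have
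$$\mathrm{Re}\,s\nu_1>\mathrm{Re}\,s\nu_2=\mathrm{Re}\,s\nu_3>\mathrm{Re}\,s\nu_4.$$
In a strip around this half-line the determinant is therefore proportional to
$$R_{12}L_{34}\,e^{s\nu_*}-R_{13}L_{24}+O(e^{-c't}),\qquad c'>0.$$
Rouché's theorem gives the zeros for $n\to+\infty$. For $t<0$ the inequalities are reversed. The pairs $\{2,4\}$ and $\{3,4\}$ then dominate, which gives $\rho_-$. ∎

Thus the steps are asymptotically evenly spaced even at strong coupling, with a separate complex offset for each branch. At weak coupling we can locate the lowest steps as well. Let $\nu$ now denote the first-quadrant root at $\epsilon=0$, so that
$$\nu^2=1-2\mu_0+2i\sqrt{\mu_0(2-\mu_0)}.$$

**Theorem 4.** *For small $\epsilon$, the zeros of $D(s)/s$ in a fixed bounded region are simple. They consist of a real zero $s_0$, zeros $s_n$ with $n=\pm1,\pm2,\dots$, and the conjugates $\bar s_n$, where*
$$s_0=-\frac{4\alpha}{1+4\mu_0}+O(\epsilon^2),\qquad s_n=\frac{2\pi in}{\nu}+\frac{2\alpha}{1+4\mu_0}\Big(-1+3i\sqrt{\frac{\mu_0}{2-\mu_0}}\Big)+O(\epsilon^2). \tag{16}$$
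*In particular, for each $n\neq0$,*
$$\mathrm{Re}\,s_n+\mathrm{Re}\,s_{-n}=s_0+O(\epsilon^2). \tag{17}$$

*Proof.* Changing the signs of $\varphi$ and of all the roots preserves Eq. (7). It sends $(P,P_L,P_R)$ to $(-P,-P_R,-P_L)$. Multiplying the $i$-th row by $e^{s\nu_i/2}$ and using $\sum\nu_i=0$, we see that $D$ is even in $\varphi$. Setting $\varphi=0$ and $\mu=\mu_0$ therefore changes $D(s)/s$ only by $O(\epsilon^2)$.

The roots are then $\pm\nu$ and $\pm\bar\nu$. Take combinations of the solutions that are even or odd about the center of the channel. The determinant factorizes into a constant times $D_1D_2$, where
$$D_1=\sinh X\sinh\tilde X+\alpha\chi\cosh X\sinh\tilde X+\alpha\bar\chi\sinh X\cosh\tilde X,$$
$$X=\frac{s\nu}4,\qquad \tilde X=\frac{s\bar\nu}4,\qquad \chi=\frac{\nu-\nu^{-1}}{\nu^2-\bar\nu^2}.$$
The factor $D_2$ is obtained by interchanging $\sinh$ and $\cosh$.

At $\alpha=0$ the zeros of $D_1D_2/s$ are $0$, $2\pi in/\nu$ and their conjugates. They are all simple, since $\nu/\bar\nu$ is not real. To first order, a zero at $X=i\pi n/2$ moves by $\delta X=-\alpha\chi$, that is, by $\delta s=-4\alpha\chi/\nu$. Expanding $D_1$ near the origin gives
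$$s_0=-4\alpha(\chi/\nu+\bar\chi/\bar\nu)+O(\alpha^2).$$
Finally, $|\nu|^4=1+4\mu_0$ gives
$$\frac\chi\nu=\frac{1-3i\sqrt{\mu_0/(2-\mu_0)}}{2(1+4\mu_0)}, \tag{18}$$
and Eq. (16) follows. ∎

Theorems 1, 2 and 4 together determine the whole center of the spectrum. Fix a window $|N\tau\lambda|\le K$ whose ends avoid the limiting values at $\epsilon=0$. For small $\epsilon$, and then large $N$, the exponents in the window are exactly those listed below.

| Mode | Limit of $N\tau\lambda$ | Number of exponents |
|---|---|---|
| zero modes | $0$ | 3 |
| new mode | $s_0<0$ | 1 |
| T, $n\ne0$ | $n\pi/\gamma$ | 1 for each $n$ |
| LP, $n\neq0$ | $\mathrm{Re}\,s_n$ | 2 for each $n$ |

This proves (a) and (b). Equation (17) is the rule (c), at first order in the coupling. The shift in Eq. (16) does not involve $T_L-T_R$. It is caused by the exchange of energy with the walls, and is present even when $J=0$.

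## 4. Mode Structure of Lyapunov Vectors

The Floquet solutions are covariant Lyapunov vectors. Let $s$ be a simple zero of $\sin(\gamma s)D(s)$. By the proof of Theorem 1, the normalized solution converges to the solution of Eqs. (9)–(11). Event $(j,0)$ occurs at time $pj\tau$, so the profiles at equal times are
$$(\Xi,\Upsilon,\Psi)=e^{-ps\xi}\,(pa+qb,\ Y,\ d).$$
Now $a=(pa+qb)+qd$, $b=(pa+qb)-pd$ and $y_j^-=Y_{j-1}+c_jd_{j-1}$. Hence, uniformly in $j$ and $t$,
$$(\delta x_j,\delta y_j)=z^{t/\tau}\Big[\big(\Xi(j/N),\Upsilon(j/N)\big)+\frac{\mathbf v_j(t)}U\,\Psi(j/N)+o(1)\Big]. \tag{19}$$
The velocity components are of relative order $1/N$. Every mode is thus a sum of a longitudinal, a transverse and a momentum-proportional wave.

### 4.1 Zero modes

The loss of a unit multiplier requires neither weak coupling nor large $N$.

**Proposition 5.** *For every $N$ and $0<\epsilon<1$, the multiplier $1$ has algebraic multiplicity exactly three.*

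*Proof.* The matrix $\mathsf M$ fixes the time translation and the $y$-translation, and preserves the variation of the total $y$-momentum. This gives multiplicity at least three. To show that there is no more, consider a solution with zero total $\delta v_y$ that changes in each period by a fixed combination of the two translations. We show that it is itself such a combination.

Its velocity components are periodic, so Eq. (4) holds with $z=1$, and all $f_j$ vanish. Then $A$ and $B$ do not depend on $j$. The walls give $A=\eta^2A$, so $A=B=0$. The value of $a$ therefore returns unchanged after a round trip of $N$ periods, and the change per period contains no time translation.

All $V_j$ now equal the $y$-translation per period. This vanishes because the total $\delta v_y$ is zero. The solution is thus periodic, with $a_j$ and $b_j$ constant. Subtracting a time translation makes $a=b=0$, and Eq. (5) then makes all $\delta y_j$ equal. ∎

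This argument also works for $\kappa=0$.

As $\epsilon\to0$, the solution of Eq. (10) belonging to $s_0$ becomes constant. The conditions (9) force $b=-a$, $\mathcal A=a$ and $\mathcal B=b$ in this limit. So at weak coupling the new mode is a nearly uniform momentum-proportional mode, which decays at the rate $|s_0|/(N\tau)$.

### 4.2 Transverse modes

For $s=n\pi/\gamma$ with $D(s)\ne0$, we have $\Xi=\Psi=0$. Equation (12) gives
$$\delta y_j\simeq e^{\lambda t}\cos\frac{n\pi j}N,\qquad \lambda\simeq\frac{n\pi}{\gamma N\tau},\qquad n=\pm1,\pm2,\dots$$
These modes do not oscillate, and their limiting exponents are paired at every coupling. At fixed $U$, the walls enter only through $\varphi^2$, which is $O(\epsilon^2)$. This explains why they are so little affected.

### 4.3 Longitudinal and momentum-proportional modes

For $s=s_n$ we have $\Upsilon=0$. By Eq. (13), for suitable constants $C_i$,
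$$\Xi=-\sum_iC_iP(\nu_i)\,e^{s(\nu_i+\varphi)\xi/2},\qquad \Psi=\sum_iC_i(\nu_i^2+2\varphi\nu_i+1)\,e^{s(\nu_i+\varphi)\xi/2}.$$
At $\epsilon=0$ these are proportional to $-i\nu\sin n\pi\xi$ and $(\nu^2+1)\cos n\pi\xi$, the standing waves known from equilibrium [2,3]. The real and imaginary parts of Eq. (19) are the two modes of the step. They differ by a quarter period.

For small $\epsilon>0$ the longitudinal part is no longer a standing wave. If it were, $\Xi$ would have a constant phase modulo $\pi$. The set of rates $s(\nu_i+\varphi)/2$ that occur in it would then be closed under conjugation. The rates with $i=2,3$ do occur, and they are the only ones near $\pm i\pi n$. Their difference $s_n\nu_*$ would therefore be imaginary.

However, $\nu_*$ is even in $\varphi$, so
$$\mathrm{Re}(s_n\nu_*)=-4\alpha\,\mathrm{Re}\,\chi+O(\epsilon^2),$$
and $\mathrm{Re}\,\chi>0$ by Eq. (18). This is a contradiction. Different parts of the channel thus pass through zero at different times, which is the bending of the nodal lines in (d).

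## 5. Time-Oscillating Periods of the Modes

In the limit of large $N$, the period of the $n$-th LP mode is $T^{(n)}=2\pi N\tau/|\mathrm{Im}\,s_n|$. For $n>0$, Eq. (16) gives
$$\frac{N\tau}{T^{(\pm n)}}=n\,\frac{\mathrm{Re}\,\nu}{|\nu|^2}\pm\frac{3\alpha}{\pi(1+4\mu_0)}\sqrt{\frac{\mu_0}{2-\mu_0}}+O(\epsilon^2). \tag{20}$$
The positive branch oscillates faster than at equilibrium, and the negative branch more slowly. The first-order splitting is the same for all $n$, so its relative effect is largest for the lowest mode. This completes (d).

We can evaluate these formulas for the geometry of Ref. [8], where $N=100$, $L_y\simeq\sigma$ and $\ell\simeq\sigma/2$. The choice $k_j=(-1)^j$ gives the equipartition value $\mu_0=1/4$, and no parameter is left to fit. There are $N+1$ collisions per period $\tau$. At $\epsilon=0$, Eq. (20) gives $T^{(1)}\simeq14600$ collisions, against the reported $16400$. At $\epsilon=0.5$ the ratios $T^{(-n)}/T^{(n)}$ are as follows.

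| $n$ | 1 | 2 | 3 |
|---|---|---|---|
| Eq. (20), first order | 1.19 | 1.09 | 1.06 |
| Table 2 of Ref. [8] | 1.21 | 1.13 | 1.11 |

The comparison is only indicative, since the steady states differ and $\epsilon=0.5$ is not small.

## 6. Chaotic Steady States

A head-on state is unstable, but it has zero entropy. We now show that its modes also occur in chaotic states. Dilute the system by replacing $(\sigma,L_y,k_j)$ with $(\sigma/m,L_y/m,mk_j)$, for a large integer $m$. The head-on orbit and the $c_j$ are unchanged, while $\kappa\to0$. The construction below is of the anti-integrable type used for billiards with small scatterers [12].

We need the following condition.

**(H)** For $\kappa=0$, Eqs. (3)–(6) have no nonzero solution with $|z|=1$ and $z\neq1$.

Condition (H) holds for small $\epsilon$ and then large $N$. Indeed, Theorem 2 confines such solutions to bounded $s$. In that region, by Theorem 4, the only imaginary zero of $\sin(\gamma s)D(s)$ is the double zero at the origin. The convergence of $\Delta_N$ holds also for $\kappa=0$, so only two zeros of $\Delta_N$ lie near the imaginary axis. Both are at $s=0$, by Proposition 5 and continuity in $\kappa$.

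**Theorem 6.** *Assume (H), and fix $K,\varrho>0$. For all large $m$ the diluted system has a family of orbits coded by the arrays $\omega_{j,r}\in\{0,1\}$, $0<j<N$, $r\in\mathbb Z$, with these properties.*

1. *Independent, uniformly distributed symbols give a steady state with entropy $(N-1)\ln2$ per period and heat flux $J+O(1/m)$.*
2. *For every ergodic measure on the arrays, the $i$-th Lyapunov exponent is within $\varrho$ of the $i$-th exponent of the head-on state, whenever the latter lies in $[-K,K]$.*
3. *At each collision, the covariant vectors of these exponents agree, up to a relative error $O(1/m)$, with combinations of head-on modes whose exponents are within $\varrho$.*

*Proof. The orbits.* The unknowns of period $r$ are the times of the events $(j,r)$, the positions of the disks at these events, the contact angles $\theta_{j,r}$, and the velocities on the $2N$ flights that start there. The coordinate $y$ is lifted to the real line. These $10N$ unknowns obey $10N$ equations: the free flights, the collision laws, the two wall positions, and the contact conditions
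$$x_{j+1}-x_j=\sigma(\cos\theta_{j,r}-1),\qquad y_{j+1}-y_j=\sigma\sin\theta_{j,r}+H_{j,r}+L_y\omega_{j,r}.$$
Here $H_{j,r}$ is the value on the head-on orbit, a multiple of $L_y$. For now, let each $\omega_{j,r}$ range over $[0,1]$, and call the space of such arrays $\Omega$.

Written for the deviations from the head-on orbit, the equations are invariant under shifts of $r$, and are smooth down to $\sigma=L_y=0$. Call their linearization at that point $\mathcal L$. After the delays are eliminated, it is Eqs. (3)–(6) with $\kappa=0$.

We remove the symmetries as follows. In each period, measure times and $y$-coordinates from their values at the left wall event. Use the increments of these two reference values as unknowns. The $y$-components of the collision laws sum to the conservation of total $y$-momentum. Replace one of them by the condition that this momentum equals $\sum w_j$.

The reduced linearization is a finite-range convolution in $r$ with a square matrix symbol. The symbol is injective for $|z|=1$: for $z\ne1$ by (H), and for $z=1$ by the proof of Proposition 5. The convolution is therefore invertible on bounded sequences. The implicit function theorem gives, for large $m$ and each $\omega\in\Omega$, a locally unique solution within $O(1/m)$ of the head-on orbit in the reduced variables. By uniqueness and compactness, it commutes with the shift and is continuous in the product topology of $\Omega$.

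For integer $\omega$ this solution is a true orbit. The angles are $O(1/m)$, so the $x$-separation of neighboring centers exceeds $\sigma$ except within a time $O(\sigma/m^2)$ of a listed event. During that time no other periodic image can be touched.

The orbit determines the winding numbers between successive collisions, and hence the differences $\omega_{j,r+1}-\omega_{j,r}$. The coding is therefore finite-to-one and preserves entropy. Distributing the time phase and the overall $y$-translation uniformly gives an invariant measure. The velocities and flight times are within $O(1/m)$ of the head-on values. This proves part 1.

*The exponents.* Let $\mathcal L_\omega$ be the unreduced linearization about the solution $\omega$. Then $\|\mathcal L_\omega-\mathcal L\|=O(1/m)$, uniformly in $\omega$. By (H), the determinant of the symbol of $\mathcal L$ is a nonzero Laurent polynomial. So for all but finitely many real $\lambda$, the operator $\mathcal L$ is invertible on sequences that are $O(e^{\lambda r})$. For such $\lambda$ and large $m$, every $\mathcal L_\omega$ is invertible there too. Hence no nonzero tangent solution is $O(e^{\lambda r})$ on all of $\mathbb Z$.

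We use the theorem of Selgrade and of Sacker and Sell [13]: a continuous invertible matrix cocycle over a compact chain recurrent system, with no nonzero bounded solution, has an exponential dichotomy with continuous projections. The shift on $\Omega$ has dense periodic points, so the theorem applies to the tangent cocycle rescaled by $e^{-\lambda}$.

Since $\Omega$ is connected, the number of directions that grow faster than $e^{\lambda r}$ is the same for all $\omega$ as for $\omega=0$. Apply this to a fine finite grid of values of $\lambda$. The mean period is $\tau+O(1/m)$, so part 2 follows.

*The vectors.* Let a tangent solution $\psi$ belong to the rates between two grid values $\lambda_1<\lambda_2$. Let $\mathcal G_1,\mathcal G_2$ be the inverses of $\mathcal L_\omega$ for these weights. The sequence $g=\mathcal L_\omega(\psi1_{r\ge0})$ involves only $\psi_{-1}$ and $\psi_0$. We have $\mathcal G_2g=\psi1_{r\ge0}$ and $\mathcal G_1g=-\psi1_{r<0}$, so
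$$\psi=(\mathcal G_2-\mathcal G_1)g.$$
Replace $\mathcal G_1,\mathcal G_2$ by the inverses for $\omega=0$. This changes $\psi_{-1}$ and $\psi_0$ by a relative amount $O(1/m)$. It yields a tangent solution of the head-on state with rates between $\lambda_1$ and $\lambda_2$, which proves part 3. ∎

## 7. Conclusion and Remarks

We have obtained Lyapunov modes in heat-conducting steady states of hard disks directly from the collision rules. The walls enter through the boundary conditions (9). The transverse condition contains no coupling parameter, so the T exponents stay paired. The LP conditions contain $\eta$, and to first order they displace all the LP zeros $s_n$ by one complex number. Its real part is half the exponent of the lost energy mode, and its imaginary part splits the periods. At weak coupling and low density, the exponents and mode shapes persist, with arbitrarily small error, in states of positive entropy.

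The results have three limitations. First, the states constructed here conduct heat ballistically and have no temperature gradient in the bulk. They do not describe the modulation of the T amplitude or the displacement of the central node reported in Ref. [8]. Second, at strong coupling Theorems 1 and 3 give the slowly varying modes, but we have not excluded further small exponents with rapidly oscillating vectors. Third, the corresponding statements for the natural steady state remain open. Equations (17) and (20) give definite laws against which that case can be tested.
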